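\documentclass[11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ddb}{\imath\partial\bar\partial}

\allowdisplaybreaks

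\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\begin{center}
\textbf{\LARGE Einstein metrics on projective supermanifolds\\[.2cm] and the stable Calabi conjecture}

\vspace{1.2cm}

{\large\textbf{Abstract}}
\end{center}
We prove that the Calabi conjecture holds for split supermanifolds over projective manifolds once odd directions may be added: every such supermanifold has an extension, with the same reduced manifold, that carries a Ricci-flat K\"ahler metric. The reduced metric can be placed in any ample class and arbitrarily close to any K\"ahler metric in that class. The same is true for K\"ahler--Einstein metrics of either sign, without any stability hypothesis. The added directions cannot be dispensed with. A volume obstruction yields, in every odd dimension, Calabi--Yau supermanifolds with no Ricci-flat K\"ahler metric, disproving a conjecture of Zhou. We also show that every projective manifold of dimension $m$ is the reduced manifold of a K\"ahler--Einstein supermanifold of dimension $m|m+4$ with any prescribed Einstein constant.

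\tableofcontents

\section{Introduction}

By Yau's solution of the Calabi conjecture~\cite{Yau78}, a compact K\"ahler manifold with trivial canonical bundle has a Ricci-flat metric in each K\"ahler class. Together with the Aubin--Yau theorem~\cite{Aub78,Yau78}, this is the most productive source of compact solutions to the Einstein equation
\begin{align}\label{Einstein}
 \Ric(g)=cg.
\end{align}
K\"ahler supermanifolds with trivial Berezinian bundle are known as Calabi--Yau supermanifolds. They entered physics through mirror symmetry~\cite{Set94} and twistor string theory~\cite{Wit04}, and the question of whether Yau's theorem extends to them has been around since~\cite{Set94}.

Ro\v{c}ek and Wadhwa~\cite{RW05} gave a negative answer in odd dimension one, where Ricci-flatness forces the reduced metric to be scalar-flat. Zhou~\cite{Zho05} noticed that this constraint disappears in higher odd dimensions, and conjectured that Yau's theorem is valid there. Dimension $1|2$ was examined in~\cite{RW04}. Later, Ang, Ro\v{c}ek and Schulman~\cite{ARS16} showed how to turn a K\"ahler metric of constant scalar curvature into a K\"ahler--Einstein metric by adding an odd coordinate. Away from K\"ahler geometry, Zhang, Gould, Pulemotov and Rasmussen~\cite{ZGPR24} solved \eqref{Einstein} on several families of flag supermanifolds, and An, Yan and Zhang~\cite{AYZ25} did so on basic classical Lie supergroups. The examples in~\cite{ZGPR24} run counter to Bochner's theorem, which led the authors to raise the problem of relating the geometry of a supermanifold to the topology of its reduced manifold. Each of these constructions starts from a large symmetry group or from a metric that already solves a curvature equation. We know of no earlier existence theorem for \eqref{Einstein} on compact supermanifolds that does without such input.

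Our main result, Theorem~\ref{thm: main}, is a theorem of this kind. Let $X$ be any split complex supermanifold whose reduced manifold $M$ is projective. We show that, after passing finitely many times to the total space of a purely odd vector bundle, $X$ acquires a Ricci-flat K\"ahler metric. This process leaves $M$ unchanged. The reduced metric may be taken in any ample class, and as close as we like to a given K\"ahler metric in that class. The Einstein constant may also be made positive or negative, whatever the first Chern class of $M$. In this sense, the Calabi conjecture holds \emph{stably}. Without stabilisation, it fails in every odd dimension, so Zhou's conjecture is false (Theorem~\ref{thm: no}). If only $M$ is prescribed, then $\dim_{\C}M+4$ odd directions suffice (Theorem~\ref{thm: body}). For projective manifolds, this answers the question of what \eqref{Einstein} implies about the topology of the reduced manifold: it implies nothing, even when the reduced metric is positive definite.

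The proof uses an odd counterpart of the semi-flat metrics of~\cite{GSVY90}. In ordinary geometry, a varying family of fibres contributes a twisting form to the equation on the base~\cite{Fin04,ST07}, but there are severe restrictions on the forms that occur. With odd fibres, every holomorphic map to a projective space contributes one. Combining this with the construction in~\cite{ARS16} reduces \eqref{Einstein} to a twisted constant scalar curvature equation on $X$ in which the twist is ours to choose. On ordinary manifolds, such equations were solved for large twists by Hashimoto~\cite{Has19} and Zeng~\cite{Zen19}, by perturbing an obvious solution of the $J$-equation of~\cite{Don99}. We adopt this strategy. On a supermanifold, however, the available twisting forms are degenerate in all odd directions, and the $J$-equation has no obvious solution. It becomes a triangular system that begins with an equation of Hermitian--Einstein type. Most of our work goes into choosing a twist for which this system has a non-degenerate solution.

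Three limitations should be kept in mind. We do not treat non-split $X$, nor reduced manifolds that are not projective. Moreover, the odd bundles we add are nontrivial, and we do not know whether products $X\times\C^{0|r}$ would suffice when $X$ is Calabi--Yau.

Section~\ref{sec: prelim} fixes our conventions and records a formula for the volume. In Section~\ref{sec: curv}, we compute the curvature of the two types of odd extension that we need. Section~\ref{sec: Einstein} contains the existence and non-existence theorems, as well as a family of homogeneous examples. The analytic part of the proof of the main theorem occupies Section~\ref{sec: proof}.

\subsubsection*{Notation}

Dimensions and ranks are complex, and $\imath$ is the imaginary unit. The letter $M$ stands for a compact connected complex manifold of dimension $m\geq1$, with canonical bundle $\Kc_M$. Line bundles have rank $1|0$, and $\Pi$ reverses parity. Complex conjugation reverses the order of factors, so that $\theta\bar\theta$ is real for odd $\theta$. Multiplying the conjugates of odd elements by $\imath$ gives the order-preserving convention and has no effect on even functions.

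\section{K\"ahler supermanifolds}
\label{sec: prelim}

Background on complex supermanifolds and Berezin integration can be found in~\cite{Man88}. For K\"ahler metrics, we use the conventions of~\cite{RW05,ARS16}.

\subsection{Split supermanifolds and odd extensions}

A holomorphic vector bundle $E$ of rank $n$ over $M$ defines the \emph{split} supermanifold $\Pi E=(M,\bigwedge E^*)$ of dimension $m|n$. It has holomorphic coordinates $(z^i,\theta^a)$, where the $z^i$ are coordinates on $M$ and the $\theta^a$ form a holomorphic frame of $E^*$. Its Berezinian bundle is trivial if $\det E\cong\Kc_M^{-1}$.

\begin{definition}
An \emph{odd extension} of a complex supermanifold $X$ is a supermanifold $\hat X$ obtained from $X$ by passing finitely many times to the total space of a holomorphic vector bundle of purely odd rank.
\end{definition}

An odd extension has the same reduced manifold as $X$. It projects onto $X$ and contains $X$ as the zero section.

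\subsection{K\"ahler metrics and curvatures}

A real even function is \emph{pluriharmonic} if it is locally the real part of a holomorphic one. By a \emph{potential} on a complex supermanifold of dimension $m|n$, we mean a collection of local real even functions whose differences are pluriharmonic. In holomorphic coordinates $Z^A$, the Hessian of a potential $\psi$ is the supermatrix $\psi''$ with entries
\begin{align*}
 \psi_{A\bar B}=\overrightarrow{\partial}_{\!A}\,\psi\,\overleftarrow{\partial}_{\!\bar B}.
\end{align*}
A \emph{K\"ahler metric} is given by a potential $K$ for which $g=K''$ is invertible. It is a graded Riemannian metric on the underlying real supermanifold. Along $M$, it reduces to the form $\omega=\ddb K_0$, where $K_0$ is the reduction of $K$, and to a non-degenerate Hermitian form $h=(g_{a\bar b})|_M$ in the odd directions. In our existence results, $\omega$ is always positive definite.

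The functions
\begin{align*}
 \ell(K):=\log|\Ber K''|
\end{align*}
form a potential, and the Ricci tensor is $-\ell(K)''$. Thus, \eqref{Einstein} holds if and only if $\ell(K)+cK$ is pluriharmonic. The Laplacian of a potential $\psi$ and the scalar curvature are the global functions
\begin{align*}
 \Delta_K\psi:=\frac{d}{dt}\Big|_{t=0}\ell(K+t\psi)=\Str(g^{-1}\psi''),\qquad S(K):=-\Delta_K\ell(K).
\end{align*}
In particular, $\Delta_KK=m-n$.

\subsection{Volume}

The volume element of a K\"ahler metric is $dv_K=\Ber(g)\,D(Z,\bar Z)$. Up to a constant factor, it is the Liouville volume element of the K\"ahler form. The next result is a special case of the formula for the volume of a symplectic supermanifold in~\cite[Appendix A]{SW19}; see also~\cite{Rot91}. We include the short proof.

\begin{proposition}\label{prop: vol}
Let $K$ be a K\"ahler metric on $\Pi E$, where $E$ has rank $n$. If $n>m$, then $\Vol(K)=0$. If $n\leq m$, then $\Vol(K)$ is a nonzero multiple of $\int_Mc_n(E)\wedge\omega^{m-n}$.
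\end{proposition}
\begin{proof}
Put $\rho=h_{a\bar b}\theta^a\bar\theta^b$. The K\"ahler forms of $K$ and $K_0+\rho$ have the same value at each point of $M$, so the segment $\Omega_t$ joining them consists of symplectic forms. Their difference is closed and pulls back to zero on $M$. By the homotopy formula for the Euler field of the odd fibres, it equals $d\beta$ for some $\beta$. If $Y_t$ is the vector field $\Omega_t$-dual to $\beta$, then the $t$-derivative of the Liouville volume element is its Lie derivative along $Y_t$, which integrates to zero. We may therefore assume that $K=K_0+\rho$.

In that case, $\Ber g=\det\big((K_0)_{i\bar j}+R_{i\bar ja\bar b}\theta^a\bar\theta^b\big)/\det h$, where
\begin{align*}
 R_{i\bar j}=\partial_i\partial_{\bar j}h-(\partial_ih)h^{-1}(\partial_{\bar j}h).
\end{align*}
Regard $R=(R_{a\bar b})$ as a matrix of $(1,1)$-forms. The volume is then a nonzero multiple of the integral over $M$ of the top coefficient in $\theta,\bar\theta$ of $(\omega+\imath R_{a\bar b}\theta^a\bar\theta^b)^m/\det h$. This coefficient vanishes if $n>m$. Otherwise, it is a nonzero multiple of $\omega^{m-n}\det(\imath R)/\det h$. Finally, $\det(\imath R)/\det h$ is $(-2\pi)^n$ times the top Chern form of $(E,h)$.
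\end{proof}

For $n>m$, we may differentiate the identity $\Vol(K+t\psi)=0$ at $t=0$. Since $\ell(K)$ is a potential too, we obtain
\begin{align}\label{integrals}
 \int dv_K=\int\Delta_K\psi\,dv_K=\int S(K)\,dv_K=0\qquad(n>m)
\end{align}
for every K\"ahler metric $K$ and every potential $\psi$ on $\Pi E$.

\section{Curvature of odd extensions}
\label{sec: curv}

\subsection{Semi-flat extensions}

\begin{definition}
A \emph{Hermitian sum} on a complex supermanifold $X$ is an expression
\begin{align*}
 H=\sum_{j=0}^r\epsilon_js_j\bar s_j,\qquad\epsilon_j=\pm1,
\end{align*}
where the $s_j$ are even holomorphic sections of a line bundle $\Lc$, those with $\epsilon_j=-1$ are nilpotent, and the reductions of the others have no common zero.
\end{definition}

For such $H$, the functions $\log H$ form a potential, and every positive integer power of $H$ is again a Hermitian sum. The sections embed $\Lc^{-1}$ in the trivial bundle with fibre $V=\C^{r+1}$. We denote the quotient bundle by $Q$.

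\begin{proposition}\label{prop: semiflat}
Let $K$ be a K\"ahler metric and $H$ a Hermitian sum on $X$. Then, the total space of $\Pi(Q\oplus\Lc)$ carries a K\"ahler metric $\hat K$ that restricts to $K$ on $X$ and satisfies
\begin{align}\label{semiflat}
 \ell(\hat K)=\ell(K)+2\log H,\qquad S(\hat K)=S(K)-2\Delta_K\log H,
\end{align}
the first equality holding up to a pluriharmonic function.
\end{proposition}
\begin{proof}
Let $\zeta^0,\ldots,\zeta^r$ be the odd coordinates on $\Pi V$, and consider the smooth, fibrewise real-linear map
\begin{align}\label{trivialisation}
 X\times\Pi V\to\Pi(Q\oplus\Lc),\qquad\zeta\mapsto\Big(\zeta\bmod\Lc^{-1},\ \sum_{j=0}^r\epsilon_js_j\bar\zeta^j\Big).
\end{align}
We work on an open set where one of the sections, say $s_0$, is invertible; then $\epsilon_0=1$. Trivialise $\Lc$ by $s_0$ and put $w^j=s_j/s_0$. The holomorphic fibre coordinates on $\Pi(Q\oplus\Lc)$ pull back to
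\begin{align*}
 u^j=\zeta^j-w^j\zeta^0\quad(j\geq1),\qquad v=\bar\zeta^0+\sum_{j\geq1}\epsilon_jw^j\bar\zeta^j.
\end{align*}
Since $\bar v=H\zeta^0+\sum_{j\geq1}\epsilon_j\bar w^ju^j$, the linear map $\zeta\mapsto(\bar v,u)$ has determinant $H$. In particular, \eqref{trivialisation} is a diffeomorphism.

Define the real even function
\begin{align*}
 F=\sum_{j\geq0}\epsilon_j\zeta^j\bar\zeta^j-\zeta^0v-\bar v\bar\zeta^0.
\end{align*}
Substitute $\zeta^j=u^j+w^j\zeta^0$ for $j\geq1$, and regard $w,u,v,\zeta^0$ and their conjugates as independent variables. The formula for $v$ then says that the partial derivatives of $F$ with respect to $\zeta^0$ and $\bar\zeta^0$ vanish. Hence, for the complex structure of $\Pi(Q\oplus\Lc)$ and with the sign rule $d(ab)=da\,b+a\,db$,
\begin{align*}
 \partial F&=\sum_{j\geq1}\epsilon_j(du^j+dw^j\zeta^0)\bar\zeta^j-\zeta^0dv\\
 &=\sum_{j\geq1}\epsilon_j\,d\zeta^j\,\bar\zeta^j-d\zeta^0(v-\bar\zeta^0)-\zeta^0dv
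 =\sum_{j\geq0}\epsilon_j\,d\zeta^j\,\bar\zeta^j-d(\zeta^0v).
\end{align*}
Thus, $\bar\partial\partial F=d\partial F$ is a constant non-degenerate form on $\Pi V$ that does not depend on the chart. It follows that $\hat K=K+F$ is a K\"ahler metric whose K\"ahler form is a product form on $X\times\Pi V$. It restricts to $K$ on the zero section.

The Liouville volume element of the product form is $\pm dv_K\,D(\zeta,\bar\zeta)$. The change of odd coordinates from $(\zeta,\bar\zeta)$ to $(u,v,\bar u,\bar v)$ has determinant $\pm H^2$, so $D(\zeta,\bar\zeta)=\pm H^2D(u,v,\bar u,\bar v)$. This proves the first formula in \eqref{semiflat}. Applying it to $K+t\psi$ shows that $\Delta_{\hat K}\psi=\Delta_K\psi$ for every potential $\psi$ on $X$, and the second formula follows.
\end{proof}

\begin{remark}
With even fibres, the same construction gives a metric that is indefinite along the fibres, and these become part of the reduced manifold. Odd fibres affect neither the compactness of the space nor its reduced metric.
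\end{remark}

\subsection{Extensions by line bundles}

Let $K$ be a K\"ahler metric, $f$ a local real even function, and $\eta$ an additional odd coordinate. In the Hessian of $K+e^f\eta\bar\eta$, the Schur complement of the $\eta\bar\eta$-entry is $K''+e^f\eta\bar\eta f''$. Since $(\eta\bar\eta)^2=0$, this gives the formula
\begin{align}\label{RW}
 \ell(K+e^f\eta\bar\eta)=\ell(K)-f+e^f\eta\bar\eta\,\Delta_Kf
\end{align}
of~\cite{RW05,ARS16}. The following is the construction in~\cite[Section 2]{ARS16}, supplemented by a factor $\C^{0|2}$ that makes the Einstein constant independent of the scalar curvature.

\begin{proposition}\label{prop: line}
Let $X$ be an odd extension of $M$, and let $K$ be a K\"ahler metric of constant scalar curvature on $X$. Suppose $c\in\R$ satisfies $c[\omega]=2\pi c_1(N)$ for a holomorphic line bundle $N$ over $M$. Then, $K$ extends to a K\"ahler--Einstein metric with Einstein constant $c$ on an odd extension of $X$ with three more odd dimensions. If $c=0$, this extension has trivial Berezinian bundle.
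\end{proposition}
\begin{proof}
For $b\in\R$, consider $K_b=\eta_1\bar\eta_1+e^{-b\eta_1\bar\eta_1}\eta_2\bar\eta_2$ on $\C^{0|2}$. By \eqref{RW}, we have $\ell(K_b)=bK_b$, so $S(K_b)=2b$. Let $d$ be the superdimension of $X'=X\times\C^{0|2}$, and choose $b$ such that $K'=K+K_b$ has scalar curvature $c(d+1)$. Then, $f=\ell(K')+cK'$ satisfies
\begin{align*}
 \Delta_{K'}f=-c(d+1)+cd=-c.
\end{align*}
For $\hat K=K'+e^f\eta\bar\eta$, formula \eqref{RW} now gives $\ell(\hat K)=-c\hat K$.

It remains to see that $e^f\eta\bar\eta$ is a global function on the total space of a bundle of rank $0|1$ over $X'$. This means that $f$ must change between charts by $\log|\gamma|^2$ for a holomorphic cocycle $\gamma$. For $\ell(K')$, the Berezinians of the coordinate changes provide the cocycle. If $c=0$, we are done, and the transition functions of $\eta$ cancel those of the Berezinian bundle of $X'$.

If $c\neq0$, the $\partial\bar\partial$-lemma lets us choose the local functions $K'$ so that the reductions of $cK'$ are the weights of a Hermitian metric on $N$. Then, $cK'$ changes by the pullback of the corresponding term for $N$, plus a nilpotent pluriharmonic function. The latter equals $2\re a$ for a unique nilpotent holomorphic function $a$. By uniqueness, the functions $e^a$ form a cocycle.
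\end{proof}

\section{Einstein metrics}
\label{sec: Einstein}

\subsection{Calabi--Yau supermanifolds without Ricci-flat metrics}

Let $a_1,\ldots,a_n$ be positive integers with sum $m+1$. The weighted projective superspace
\begin{align}\label{weighted}
 X=\Pi\big(\Oc(a_1)\oplus\cdots\oplus\Oc(a_n)\big)
\end{align}
over $\CP^m$ is a Calabi--Yau supermanifold, and $n\leq m+1$. For $n=m+1$, it is $\CP^{m|m+1}$, whose Fubini--Study metric is Ricci-flat~\cite{Set94}. This turns out to be the only such case.

\begin{theorem}\label{thm: no}
If $1\leq n\leq m$, then the supermanifold \eqref{weighted} admits no Ricci-flat K\"ahler metric.
\end{theorem}
\begin{proof}
Use charts $(z^i,\theta^a)$ whose coordinate changes have Berezinian $1$. For any K\"ahler metric $K$, the potential $\ell(K)$ is then a global function. If $K$ is Ricci-flat, this function is pluriharmonic. As $\CP^m$ is simply connected, it is the real part of a global holomorphic function on $X$. Such functions are constant, since the positive exterior powers of $\bigoplus_j\Oc(-a_j)$ have no nonzero sections. Thus, $dv_K$ is a constant multiple of $D(Z,\bar Z)$ in each chart, and Berezin integration over the odd fibres gives $\Vol(K)=0$.

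On the other hand, $[\omega]\neq0$ because $\omega^m$ is a volume form, and the top Chern class of $\bigoplus_j\Oc(a_j)$ is $a_1\cdots a_n$ times the $n$th power of the hyperplane class. This contradicts Proposition~\ref{prop: vol}.
\end{proof}

The case $n=1$ is due to~\cite{RW05}. The other cases disprove the conjecture of~\cite{Zho05} in every odd dimension $n\geq2$.

\subsection{Prescribed reduced manifolds}

\begin{theorem}\label{thm: body}
Let $M$ be a projective manifold of dimension $m$, and let $c\in\R$. Then, $M$ is the reduced manifold of a K\"ahler--Einstein supermanifold of dimension $m|m+4$ with Einstein constant $c$ and positive-definite reduced metric.
\end{theorem}
\begin{proof}
Choose a very ample line bundle $\Lc$ such that $\Lc^2\otimes\Kc_M$ is ample, and $m+1$ sections of $\Lc$ with no common zero. Let $H=\sum_js_j\bar s_j$. By the Aubin--Yau theorem~\cite{Aub78,Yau78}, the equation $\Ric(\omega)=-\omega+\alpha$ has a K\"ahler solution for every closed real $(1,1)$-form $\alpha$ such that $[\alpha]+2\pi c_1(\Kc_M)$ is a K\"ahler class. Taking $\alpha=2\,\ddb\log H$, we obtain $\omega=\ddb K$ in $2\pi c_1(\Lc^2\otimes\Kc_M)$ with
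\begin{align*}
 S(K)-2\Delta_K\log H=-m.
\end{align*}
If $c\neq0$, replace $K$ by $K/|c|$; the lefthand side remains constant. Proposition~\ref{prop: semiflat} yields a metric of constant scalar curvature in dimension $m|m+1$, to which Proposition~\ref{prop: line} applies.
\end{proof}

For instance, the blow-up of $\CP^2$ at ten or more points violates the Hitchin--Thorpe inequality and has no Riemannian Einstein metric~\cite[Chapter 6]{Bes87}. It is nevertheless the reduced manifold of Einstein supermanifolds with positive, zero and negative Einstein constants.

\begin{example}
Let $M=G/T$, where $G$ is a compact simply connected semisimple Lie group with maximal torus $T$. Then, $\Kc_M^{-1}=\Lc^2$ for a very ample homogeneous line bundle $\Lc$. Form $H=\sum_js_j\bar s_j$ from a basis of sections that is orthonormal for a $G$-invariant inner product. Invariant Hermitian metrics on $\Kc_M^{-1}$ are unique up to scale, so \emph{every} invariant K\"ahler form on $M$ has Ricci form $2\,\ddb\log H$. By \eqref{semiflat}, its extension to $\Pi(Q\oplus\Lc)$ is Ricci-flat.

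Translations in $\zeta$ shift $u^j$ and $v$ by holomorphic functions and preserve the K\"ahler form. Hence, $G\ltimes\Pi V$ acts transitively by isometries. We obtain a family of invariant Ricci-flat metrics with $\dim_{\R}T$ parameters on a compact homogeneous supermanifold. In contrast to the continuous families on the three-summand spaces in~\cite{ZGPR24}, the reduced metrics are positive definite.
\end{example}

\subsection{The stable Calabi conjecture}

We now prescribe the odd bundle and the K\"ahler class as well.

\begin{theorem}\label{thm: main}
Let $X=\Pi E$, where $E$ is any holomorphic vector bundle over a projective manifold $M$. Let $A$ be an ample line bundle over $M$, let $\mathcal U$ be a non-empty $C^\infty$-open set of K\"ahler forms in $2\pi c_1(A)$, and let $c\in\mathbb Z$. Then, some odd extension $\hat X$ of $X$ carries a K\"ahler metric $g$ such that
\begin{enumerate}
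\item[\rm(1)] $\Ric(g)=cg$;
\item[\rm(2)] $g$ restricts to a K\"ahler metric on $X$;
\item[\rm(3)] the reduced K\"ahler form of $g$ lies in $\mathcal U$.
\end{enumerate}
If $c=0$, then $\hat X$ has trivial Berezinian bundle.
\end{theorem}

The condition $c\in\mathbb Z$ ties $c$ to the normalisation of the K\"ahler class; other Einstein constants are obtained by scaling. The theorem rests on the following result, whose proof is given in Section~\ref{sec: proof}.

\begin{theorem}\label{thm: twisted}
Let the notation be as in Theorem~\ref{thm: main}, and suppose $E$ has rank $n\geq\max(3,m+1)$. Then, there exist a Hermitian sum $H$ and a K\"ahler metric $K$ on $X$ such that $S(K)-2\Delta_K\log H$ is constant, $\omega\in\mathcal U$, and $h$ is positive definite.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Add a trivial summand to $E$ so that Theorem~\ref{thm: twisted} applies. As $h$ is positive definite, the resulting metric restricts to a K\"ahler metric on $X$. By Proposition~\ref{prop: semiflat}, it extends to a metric of constant scalar curvature on an odd extension. Now apply Proposition~\ref{prop: line} with $N=A^c$.
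\end{proof}

\section{Solution of the twisted equation}
\label{sec: proof}

Here, we prove Theorem~\ref{thm: twisted}. For a large power of a Hermitian sum, the term $\Delta_K\log H$ dominates the scalar curvature. We analyse this term in Sections~\ref{sec: limit} and~\ref{sec: invert}, make it constant in Section~\ref{sec: algebraic}, and restore the scalar curvature in Section~\ref{sec: perturb}.

Every K\"ahler form in $2\pi c_1(A)$ is a $C^\infty$-limit of rescaled pullbacks of Fubini--Study forms under embeddings by powers of $A$~\cite{Tia90,Zel98}. We may thus fix $k\geq1$ and sections $\sigma_i$ of $A^k$ that embed $M$, such that
\begin{align*}
 P=\sum_i\sigma_i\bar\sigma_i,\qquad K_0=\frac1k\log P,\qquad\omega_0=\ddb K_0\in\mathcal U.
\end{align*}
The metric $g_0=((K_0)_{i\bar j})$ is real-analytic.

\subsection{The limit equation}
\label{sec: limit}

We assign degree $\frac12$ to each $\theta^a$ and $\bar\theta^a$, and write $O(j)$ for terms of degree at least $j$. Let $\Ac_j$ be the space of real functions on $X$ of bidegree $(j,j)$ in $(\theta,\bar\theta)$. It is the space of sections of a real vector bundle over $M$. The sum $\Ac=\Ac_0\oplus\cdots\oplus\Ac_n$ consists of the real functions invariant under $\theta\mapsto e^{\imath t}\theta$. We consider potentials
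\begin{align}\label{ansatz}
 K=K_0+\rho+K_2+\cdots+K_n,\qquad\psi=K_0+\nu+\psi_3+\cdots+\psi_n,
\end{align}
where $\rho=h_{a\bar b}\theta^a\bar\theta^b$ is a positive-definite Hermitian metric on $E$, $\nu\in\Ac_2$, and $K_j,\psi_j\in\Ac_j$. Note that $\psi$ has no term of degree one. Set
\begin{align*}
 J(K)=\Delta_K\psi=J_0+\cdots+J_n,\qquad J_j\in\Ac_j.
\end{align*}

A holomorphic frame is \emph{normal} at $x\in M$ if $h_{a\bar b}=\delta_{ab}$ and $dh_{a\bar b}=0$ at $x$. In such a frame, we define, at $x$,
\begin{align*}
 \Delta_0\varphi=g_0^{\bar ji}\partial_i\partial_{\bar j}\varphi,\qquad
 \Lambda\varphi=\sum_a\varphi_{a\bar a},\qquad
 B(\varphi,\chi)=-\sum_{a,b}\varphi_{a\bar b}\chi_{b\bar a},\qquad\varphi,\chi\in\Ac.
\end{align*}
These expressions do not depend on the normal frame. The operator $\Delta_0$ preserves each $\Ac_j$ and has the scalar principal symbol of the Laplacian, while $\Lambda$ and the symmetric map $B$ are algebraic. For the fibre metric in which the monomials are orthonormal, $\Lambda$ is the adjoint of multiplication by $\rho$. For $\varphi\in\Ac_j$, we have
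\begin{align}
 \Lambda(\rho^p\varphi)&=\rho^p\Lambda\varphi+p(n-2j-p+1)\rho^{p-1}\varphi,\label{sl2}\\
 B(\rho^p,\varphi)&=-p\rho^{p-1}\Lambda\varphi+p(p-1)j^2\rho^{p-2}\varphi.\label{Brho}
\end{align}
The first formula follows from the Leibniz rule for $p=1$, and then by induction. The second follows from $(\rho^p)_{a\bar b}=p\rho^{p-1}\delta_{ab}+p(p-1)\rho^{p-2}\bar\theta^a\theta^b$ and $\sum_{a,b}\theta^b\varphi_{b\bar a}\bar\theta^a=j^2\varphi$.

\begin{lemma}\label{lem: triangular}
Let $K$ and $\psi$ be as in \eqref{ansatz}.
\begin{enumerate}
\item[\rm(1)] We have $J_0=m$ and $J_1=-\Delta_0\rho-\Lambda\nu$.
\item[\rm(2)] The derivative of $J$ at $K$, with $\psi$ fixed, maps $\varphi\in\Ac_j$ to $-D_j\varphi+O(j+1)$, where
\begin{align*}
 D_j\varphi=\Delta_0\varphi+B(\nu,\varphi),\qquad j=0,\ldots,n.
\end{align*}
\item[\rm(3)] If $J_1=0$, then $D_n(u\rho^n)=(\Delta_0u)\rho^n$ for every function $u$ on $M$.
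\end{enumerate}
\end{lemma}
\begin{proof}
At a point where the frame is normal,
\begin{align*}
 g=\begin{pmatrix}g_0+(\rho_{i\bar j})+O(2)&O(\frac32)\\[.1cm] O(\frac32)&I+O(1)\end{pmatrix},\qquad
 \psi''=\begin{pmatrix}g_0+O(2)&O(\frac32)\\[.1cm] O(\frac32)&(\nu_{a\bar b})+O(2)\end{pmatrix}.
\end{align*}
Taking the supertrace of $g^{-1}\psi''$ gives (1). The derivative in (2) is $-\Str(\varphi''g^{-1}\psi''g^{-1})$, and
\begin{align*}
 \varphi''=\begin{pmatrix}(\varphi_{i\bar j})&O(j-\frac12)\\[.1cm] O(j-\frac12)&(\varphi_{a\bar b})\end{pmatrix},\qquad
 g^{-1}\psi''g^{-1}=\begin{pmatrix}g_0^{-1}+O(1)&O(\frac32)\\[.1cm] O(\frac32)&(\nu_{a\bar b})+O(2)\end{pmatrix}.
\end{align*}
The diagonal blocks of $\varphi''$ have degrees $j$ and $j-1$, respectively, and (2) follows.

For (3), note that $\rho^{n-1}\nu=0$. By \eqref{sl2}, this implies $\rho^{n-1}\Lambda\nu=2(n-1)\rho^{n-2}\nu$, so \eqref{Brho} gives $B(\rho^n,\nu)=n\rho^{n-1}\Lambda\nu$. Consequently,
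\begin{align*}
 D_n(u\rho^n)=(\Delta_0u)\rho^n+nu\rho^{n-1}(\Delta_0\rho+\Lambda\nu)=(\Delta_0u)\rho^n-nu\rho^{n-1}J_1,
\end{align*}
as required.
\end{proof}

\subsection{Invertibility}
\label{sec: invert}

The function $J_1$ and the operators $D_j$ depend only on $\rho$ and $\nu$. For $\nu=0$, the equation $J_1=0$ is the Hermitian--Einstein equation with slope zero, which is usually unsolvable. We solve for $\nu$ instead, and then use the remaining freedom to remove the kernels of $D_1,\ldots,D_{n-1}$.

\begin{lemma}\label{lem: invert}
There exist $\rho$ and $\nu$ such that $J_1=0$ and $D_1,\ldots,D_{n-1}$ are invertible.
\end{lemma}
\begin{proof}
Start with any $\rho$. By \eqref{sl2}, the endomorphism $\varphi\mapsto\Lambda(\rho\varphi)$ of $\Ac_1$ equals $\rho\Lambda+n-2$, which is positive definite as $n\geq3$. Hence, $\Lambda:\Ac_2\to\Ac_1$ is surjective, and we can choose $\nu$ with $J_1=0$.

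For a real function $f$ on $M$, put $w=\Delta_0f$ and
\begin{align*}
 \rho^f=e^f\rho,\qquad\nu^f=e^{2f}\Big(\nu-\frac{w\rho^2}{2(n-1)}\Big).
\end{align*}
We mark the objects associated with this pair by a superscript $f$. Suppose the frame $\theta$ is normal for $\rho$ at $x$, and let $a$ be a local holomorphic function such that $f-2\re a$ vanishes at $x$ together with its differential. Then, $e^a\theta$ is normal for $\rho^f$. For $\varphi\in\Ac_j$, the coefficients of $e^{jf}\varphi$ in the new frame are those of $\varphi$ in the old frame, multiplied by $e^{j(f-2\re a)}$. It follows that
\begin{align*}
 e^{-jf}\Delta_0^f(e^{jf}\varphi)=\Delta_0\varphi+jw\varphi.
\end{align*}
Using $\Lambda(\rho^2)=2(n-1)\rho$ and \eqref{Brho} with $p=2$, we find
\begin{align*}
 e^{-f}J_1^f=J_1-w\rho+w\rho=0,\qquad
 e^{-jf}D_j^fe^{jf}=D_j+wC_j,\qquad C_j:=\frac{j(n-1-j)+\rho\Lambda}{n-1}.
\end{align*}
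The endomorphism $C_j$ is self-adjoint, and $\rho\Lambda\geq0$, so $C_j$ is positive definite for $1\leq j\leq n-2$. It is also positive definite for $j=n-1$, since \eqref{sl2} gives $\rho\Lambda\geq n-2$ on $\Ac_{n-1}$.

Now let $f$ be a non-constant eigenfunction of the Laplacian of $g_0$. Then, $w$ is real-analytic and its zero set has measure zero. Fix $j\in\{1,\ldots,n-1\}$, and consider the operators
\begin{align*}
 D_j+\tau wC_j:W^{2,2}\to L^2,\qquad\tau\in\C,
\end{align*}
on complexified sections. They form a holomorphic family of Fredholm operators of index zero. We claim that the operator with $\tau=\imath t$ is invertible for large real $t$.

Otherwise, there are $t_p\to\infty$ and sections $\varphi_p$ of unit $L^2$-norm with $D_j\varphi_p+\imath t_pwC_j\varphi_p=0$. As $wC_j$ is self-adjoint, $\re\langle D_j\varphi_p,\varphi_p\rangle=0$. By G\aa rding's inequality, the $\varphi_p$ are bounded in $W^{1,2}$. A subsequence therefore converges in $L^2$ to some $\varphi$ of unit norm. Moreover, $wC_j\varphi_p=\imath t_p^{-1}D_j\varphi_p$ tends to zero as a distribution. Thus, $wC_j\varphi=0$, so $\varphi=0$ almost everywhere. This contradiction proves the claim.

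By the analytic Fredholm theorem, $D_j+\tau wC_j$ is invertible for $\tau$ outside a discrete subset of $\C$. Choose a real $\tau$ outside these subsets for $j=1,\ldots,n-1$. The pair $(\rho^{\tau f},\nu^{\tau f})$ has the required properties.
\end{proof}

\subsection{Algebraic twists}
\label{sec: algebraic}

Next, we arrange for $\psi$ to come from a Hermitian sum.

\begin{proposition}\label{prop: J}
There exist a Hermitian sum $H$, an integer $q\geq1$ and a K\"ahler metric $K$ such that $K$ and $\psi=\frac1q\log H$ are of the form \eqref{ansatz}, $J(K)=m$, and $D_1,\ldots,D_{n-1}$ are invertible.
\end{proposition}
\begin{proof}
A holomorphic section $t$ of $A^{kl}\otimes\bigwedge^2E^*$ over $M$ is an even nilpotent holomorphic section of the pullback of $A^{kl}$ to $X$. Let $\mathcal B\subseteq\Ac_2$ be the set of finite sums
\begin{align}\label{algebraic}
 P^{-l}\sum_\alpha\pm\,t_\alpha\bar t_\alpha
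\end{align}
formed from such sections, with $l\geq1$ arbitrary. Multiplication by $P/P$ raises $l$, so $\mathcal B$ is a real vector space. By polarisation, it is a module over the algebra generated by the real and imaginary parts of the functions $\sigma_i\bar\sigma_j/P$. These functions embed $M$ in a Euclidean space, so the algebra is dense in $C^\infty(M)$. Furthermore, $A^{kl}\otimes\bigwedge^2E^*$ is globally generated for large $l$, so finitely many elements of $\mathcal B$ generate $\Ac_2$ over $C^\infty(M)$. Hence, $\mathcal B$ is dense in $\Ac_2$ in the $C^\infty$-topology.

Take $(\rho,\nu)$ from Lemma~\ref{lem: invert}. The equation $J_1=0$ is a semilinear elliptic system for $\rho$, with invertible linearisation $-D_1$. By the implicit function theorem in H\"older spaces, we may replace $\nu$ by a nearby element \eqref{algebraic} of $\mathcal B$, and $\rho$ by a $C^{2,\alpha}$-nearby metric, keeping $J_1=0$. The new $\rho$ is smooth by elliptic regularity. If the change is small enough, $D_1,\ldots,D_{n-1}$ remain invertible. Set
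\begin{align*}
 q=kl,\qquad H=P^l+q\sum_\alpha\pm\,t_\alpha\bar t_\alpha.
\end{align*}
Then, $H$ is a Hermitian sum, and $\psi=K_0+\frac1q\log(1+q\nu)$ is of the form \eqref{ansatz}.

By Lemma~\ref{lem: triangular}(2), for $j\geq2$, the expression $J_j+D_jK_j$ does not depend on $K_j,\ldots,K_n$. We can therefore choose $K_2,\ldots,K_{n-1}$ in turn so that $J_2=\cdots=J_{n-1}=0$. With $K_n=0$, we then have $J(K)=m+y\rho^n$ for a function $y$ on $M$. Since $n>m$, the identities \eqref{integrals} give $\int y\rho^n\,dv_K=0$, that is, $\int_My\,\omega_0^m=0$. Solve $\Delta_0u=y$ and put $K_n=u\rho^n$. By Lemma~\ref{lem: triangular}(3), we now have $J(K)=m$.
\end{proof}

\subsection{Perturbation}
\label{sec: perturb}

\begin{proof}[Proof of Theorem~\ref{thm: twisted}]
Let $H,q,\psi$ and $K$ be as in Proposition~\ref{prop: J}. For an integer $p\geq1$ and $\varepsilon=\frac1{2pq}$, we have
\begin{align*}
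 S(K+\varphi)-2\Delta_{K+\varphi}\log H^p=-\frac1\varepsilon\big(J(K+\varphi)-\varepsilon S(K+\varphi)\big).
\end{align*}
It thus suffices to find, for all small $\varepsilon>0$, a smooth $\varphi\in\Ac$ that makes the righthand side constant and tends to zero with $\varepsilon$ in any given $C^r$-norm.

On each $\Ac_j$, choose a non-negative self-adjoint differential operator $\Box$ with the principal symbol of $-\Delta_0$, and define Sobolev norms by $\|\varphi\|_s=\|(1+\Box)^{s/2}\varphi\|_{L^2}$. Fix an integer $s>m+2$, as large as we please, so that $\|\cdot\|_{s+2}$ controls the $C^4$-norm. Our unknown is a triple $x=(\varphi,\lambda,\mu)$, where $\lambda,\mu\in\R$ and $\varphi=\varphi_0+\cdots+\varphi_n$ is of class $W^{s+4,2}$, with
\begin{align*}
 \int_M\varphi_0\,\omega_0^m=\int_M\frac{\varphi_n}{\rho^n}\,\omega_0^m=0.
\end{align*}
Here, $\varphi_n/\rho^n$ is the coefficient of $\rho^n$ in $\varphi_n$. We put
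\begin{align*}
 \|x\|_{(\varepsilon)}=\|\varphi\|_{s+2}+\varepsilon\|\varphi\|_{s+4}+|\lambda|+|\mu|,\qquad
 F_\varepsilon(x)=J(K+\varphi)-\varepsilon S(K+\varphi)-m-\lambda-\mu\rho^n,
\end{align*}
and let $T_\varepsilon$ be the derivative of $F_\varepsilon$ at $x=0$. Below, $C$ denotes constants independent of $\varepsilon\in(0,1]$.

\medskip
\noindent\emph{Step 1: the operator $T_0$.}
By Lemma~\ref{lem: triangular}, $T_0$ is triangular with respect to the degree. Its diagonal entries in degrees $1,\ldots,n-1$ are the invertible operators $-D_j$. In degrees $0$ and $n$, the diagonal entry is the map $(u,\lambda)\mapsto-\Delta_0u-\lambda$, where $u$ has mean zero and $\lambda$ is a constant, and this is invertible too. Hence, $T_0$ is injective.

\medskip
\noindent\emph{Step 2: a uniform inverse.}
As a differential operator on $M$, the derivative of $S$ at $K$ equals $-\Delta_K^2$ up to terms of order two. The principal symbol of $\Delta_K$ is that of $\Delta_0$ plus terms that raise the degree. The component of $T_\varepsilon(\varphi,0,0)$ in degree $j$ therefore has the form
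\begin{align*}
 (\Box+\varepsilon\Box^2)\varphi_j+(R_2+\varepsilon R_4)(\varphi_0,\ldots,\varphi_{j-1})+(R_1+\varepsilon R_3)\varphi,
\end{align*}
where each $R_i$ is a differential operator of order at most $i$, independent of $\varepsilon$. The spectral theorem for $\Box$ gives
\begin{align*}
 \|\varphi_j\|_{s+2}+\varepsilon\|\varphi_j\|_{s+4}\leq C\big(\|(\Box+\varepsilon\Box^2)\varphi_j\|_s+\|\varphi_j\|_s\big),\qquad
 \varepsilon\|\varphi\|_{s+3}\leq\sqrt\varepsilon\,\|x\|_{(\varepsilon)}.
\end{align*}
Applying the first estimate for $j=0,\ldots,n$ in turn, and absorbing the terms $\varepsilon R_3\varphi$ by means of the second, we obtain, for small $\varepsilon$,
\begin{align}\label{apriori}
 \|x\|_{(\varepsilon)}\leq C\big(\|T_\varepsilon x\|_s+\|\varphi\|_{s+1}+|\lambda|+|\mu|\big).
\end{align}

We claim that, for small $\varepsilon$,
\begin{align}\label{uniform}
 \|x\|_{(\varepsilon)}\leq C\|T_\varepsilon x\|_s.
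\end{align}
If not, there are $\varepsilon_i\to0$ and $x_i$ with $\|x_i\|_{(\varepsilon_i)}=1$ and $\|T_{\varepsilon_i}x_i\|_s\to0$. A subsequence converges in $W^{s+1,2}\times\R^2$. Its limit $x$ is nonzero by \eqref{apriori}, and satisfies $T_0x=0$. This contradicts Step 1 and proves \eqref{uniform}.

For $\varepsilon>0$, the operator $\varphi\mapsto T_\varepsilon(\varphi,0,0)$ has a triangular principal symbol with positive diagonal, so it is elliptic of index zero. Imposing two linear conditions on $\varphi$ and adding the two variables $\lambda,\mu$ preserves the index. By \eqref{uniform}, $T_\varepsilon$ is therefore an isomorphism onto $W^{s,2}$, with uniformly bounded inverse.

\medskip
\noindent\emph{Step 3: the nonlinear equation.}
Derivatives in the odd variables act algebraically on coefficients. Thus, for $\varphi$ small in $C^4$, the quantities $J(K+\varphi)$ and $S(K+\varphi)$ are smooth functions of the $2$-jet and the $4$-jet of $\varphi$ on $M$, respectively. The standard product and composition estimates in Sobolev spaces give
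\begin{align*}
 \|(dJ_{K+\varphi}-dJ_K)\chi\|_s&\leq C\|\varphi\|_{s+2}\|\chi\|_{s+2},\\
 \|(dS_{K+\varphi}-dS_K)\chi\|_s&\leq C\big(\|\varphi\|_{C^4}\|\chi\|_{s+4}+\|\varphi\|_{s+4}\|\chi\|_{C^4}\big).
\end{align*}
Consequently, $\|(dF_\varepsilon(x)-T_\varepsilon)x'\|_s\leq C\|x\|_{(\varepsilon)}\|x'\|_{(\varepsilon)}$ whenever $\|x\|_{(\varepsilon)}$ is small. Moreover, $F_\varepsilon(0)=-\varepsilon S(K)$. By \eqref{uniform}, there is a constant $C'$ such that, for small $\varepsilon$, the map $x\mapsto x-T_\varepsilon^{-1}F_\varepsilon(x)$ is a contraction of the ball $\|x\|_{(\varepsilon)}\leq C'\varepsilon$. Its fixed point solves
\begin{align*}
 J(K+\varphi)-\varepsilon S(K+\varphi)=m+\lambda+\mu\rho^n.
\end{align*}
This system is elliptic, so $\varphi$ is smooth.

Finally, integrate the equation against $dv_{K+\varphi}$. By \eqref{integrals}, only the term $\mu\int\rho^n\,dv_{K+\varphi}$ survives. This integral is a nonzero multiple of the integral of a positive volume form on $M$, so $\mu=0$. Since $\|\varphi\|_{s+2}\leq C'\varepsilon$ and $s$ was arbitrary, we can ensure that $\omega_0+\ddb\varphi_0\in\mathcal U$ and that $\rho+\varphi_1$ is positive definite. The Hermitian sum $H^p$ and the metric $K+\varphi$ have the required properties for large $p$.
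\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{GSVY90}
\small

\bibitem[AYZ25]{AYZ25} H.~An, Z.~Yan, S.~Zhang, \emph{Invariant Einstein metrics on basic classical Lie supergroups}, arXiv:2508.20639.

\bibitem[ARS16]{ARS16} J.P.~Ang, M.~Ro\v{c}ek, J.~Schulman, \emph{K\"ahler--Einstein and K\"ahler scalar flat supermanifolds}, arXiv:1605.03245.

\bibitem[Aub78]{Aub78} T.~Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. \textbf{102} (1978) 63--95.

\bibitem[Bes87]{Bes87} A.L.~Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem[Don99]{Don99} S.K.~Donaldson, \emph{Moment maps and diffeomorphisms}, Asian J. Math. \textbf{3} (1999) 1--15.

\bibitem[Fin04]{Fin04} J.~Fine, \emph{Constant scalar curvature K\"ahler metrics on fibred complex surfaces}, J. Differential Geom. \textbf{68} (2004) 397--432.

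\bibitem[GSVY90]{GSVY90} B.R.~Greene, A.~Shapere, C.~Vafa, S.-T.~Yau, \emph{Stringy cosmic strings and noncompact Calabi--Yau manifolds}, Nucl. Phys. B \textbf{337} (1990) 1--36.

\bibitem[Has19]{Has19} Y.~Hashimoto, \emph{Existence of twisted constant scalar curvature K\"ahler metrics with a large twist}, Math. Z. \textbf{292} (2019), arXiv:1508.00513.

\bibitem[Man88]{Man88} Yu.I.~Manin, \emph{Gauge Field Theory and Complex Geometry}, Springer, 1988.

\bibitem[RW04]{RW04} M.~Ro\v{c}ek, N.~Wadhwa, \emph{On Calabi--Yau supermanifolds II}, arXiv:hep-th/0410081.

\bibitem[RW05]{RW05} M.~Ro\v{c}ek, N.~Wadhwa, \emph{On Calabi--Yau supermanifolds}, Adv. Theor. Math. Phys. \textbf{9} (2005) 315--320.

\bibitem[Rot91]{Rot91} M.~Rothstein, \emph{The structure of supersymplectic supermanifolds}, in: Differential Geometric Methods in Theoretical Physics, Lecture Notes in Phys. \textbf{375}, Springer, 1991, 331--343.

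\bibitem[Set94]{Set94} S.~Sethi, \emph{Supermanifolds, rigid manifolds and mirror symmetry}, Nucl. Phys. B \textbf{430} (1994) 31--50.

\bibitem[ST07]{ST07} J.~Song, G.~Tian, \emph{The K\"ahler--Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. \textbf{170} (2007) 609--653.

\bibitem[SW19]{SW19} D.~Stanford, E.~Witten, \emph{JT gravity and the ensembles of random matrix theory}, arXiv:1907.03363.

\bibitem[Tia90]{Tia90} G.~Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990) 99--130.

\bibitem[Wit04]{Wit04} E.~Witten, \emph{Perturbative gauge theory as a string theory in twistor space}, Commun. Math. Phys. \textbf{252} (2004) 189--258.

\bibitem[Yau78]{Yau78} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978) 339--411.

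\bibitem[Zel98]{Zel98} S.~Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Int. Math. Res. Not. (1998), no.~6, 317--331.

\bibitem[Zen19]{Zen19} Y.~Zeng, \emph{Deformations from a given K\"ahler metric to a twisted cscK metric}, Asian J. Math. \textbf{23} (2019).

\bibitem[ZGPR24]{ZGPR24} Y.~Zhang, M.D.~Gould, A.~Pulemotov, J.~Rasmussen, \emph{Einstein metrics on homogeneous superspaces}, arXiv:2411.13864.

\bibitem[Zho05]{Zho05} C.~Zhou, \emph{On Ricci flat supermanifolds}, JHEP \textbf{02} (2005) 004, arXiv:hep-th/0410047.

\end{thebibliography}

\end{document}
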